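\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}

\title{Sum Capacity of Gaussian Multiple Access Channels with Noisy Feedback or User Cooperation at High Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
We obtain capacity results for the two-user Gaussian multiple access channel with noisy feedback (MAC-NF) and with user cooperation (MAC-UC). Let $N$ be the noise variance at the receiver, and let $N_1$ be the total noise variance on the better of the two links into the transmitters.

We first assume that the other link is sufficiently noisier, or absent. For all powers $P_1,P_2$ above a finite threshold, we prove that the sum capacity is exactly
\[
\log\frac{\sqrt{P_1+N}+\sqrt{P_2+N_1}-\sqrt{N_1}}{\sqrt N}.
\]
We also determine the boundary of the capacity region from the sum-rate point to within a constant of the single-user capacity of user $1$. Decode-and-forward over one link is optimal.

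Secondly, we allow arbitrary positive feedback noise variances, including equal ones. We show that the gap between the sum capacity and the full cooperation rate is asymptotically $\sqrt{N_1}/(\sqrt{P_1}+\sqrt{P_2})$. This is at least twice the gap given by the dependence balance bound of Tandon and Ulukus. As the feedback noises vanish, the leading term tends to twice its value under noiseless feedback. Hence, at high power, the advantage of Ozarow's scheme over the Cover--Leung scheme does not survive any amount of independent feedback noise.
\end{abstract}

\section{Introduction}
Gaarder and Wolf \cite{GW} discovered that feedback can enlarge the capacity region of a multiple access channel (MAC). For the two-user Gaussian MAC, there are two classical ways to use it. In the scheme of Cover and Leung \cite{CL}, the transmitters decode each other and then send a common codeword. In the scheme of Ozarow \cite{OZ}, they decode nothing and become correlated by refining the receiver's estimates linearly. With noiseless feedback, the second scheme achieves capacity and the first does not.

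Much less is known when the transmitters observe noisy signals. Carleial \cite{Car} and Willems, van der Meulen and Schalkwijk \cite{WVMS} extended the decoding approach to this case, and Sendonaris, Erkip and Aazhang \cite{SEA} applied it to user cooperation. Lapidoth and Wigger \cite{LW} extended the linear approach. They proved that noisy feedback always enlarges the capacity region, and that Ozarow's region is approached as the feedback noise vanishes at fixed power. The question of which approach is optimal for a given noise level remained open.

On the converse side, the main tool has been the dependence balance inequality of Hekstra and Willems \cite{HW}. Gastpar and Kramer \cite{GK} proposed its use for noisy feedback. Tandon and Ulukus \cite{TU} evaluated it for the MAC-NF and the MAC-UC, and obtained outer bounds that collapse to the no-feedback region as the link noises grow. Gohari and Kramer \cite{GoK} later combined dependence balance with auxiliary receivers. For more than two users with equal powers and noiseless feedback, dependence balance gives the sum capacity \cite{SGK}. To our knowledge, however, the sum capacity of the MAC-NF was not known for any positive and finite feedback noise variances.

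In this paper, we show that the decoding approach is optimal at high power. When the two links are sufficiently unequal, it achieves the sum capacity, and a long arc of the boundary, exactly at finite powers. For all feedback noise levels, it achieves the leading term of the gap to full cooperation.

Our converses keep track of the rate $\Delta$ at which the transmitters leak their own observation noises into the channel output. Leakage is subtracted in full from the sum rate. We prove that, in return, it can relax the rate constraints of decode-and-forward by at most a constant times $\Delta$. At high power, relaxing these constraints is worth very little, so leakage never pays. The linear dependence on $\Delta$ is essential: a bound of order $\sqrt\Delta$ would give only an asymptotic result.

Several ingredients come from earlier work. The conditional independence of the inputs given the overheard signals is the form that dependence balance takes for the MAC-UC in \cite{TU}. Auxiliary receivers are developed in \cite{GN,GoK}. Transportation inequalities were used for Gaussian converses by Polyanskiy and Wu \cite{PW}, and monotone transport to a Gaussian was used for entropy inequalities by Rioul \cite{Rioul}. We also use the symmetry between a message and a sample from its posterior, known as the Nishimori identity \cite{Nish}. The inequality we draw from it is akin to a bound of Haussler and Opper \cite{HO}.

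\section{System Model}
The receiver observes
\begin{align}
Y=X_1+X_2+Z .
\end{align}
In the MAC-NF, transmitter $k$ observes $Y+Z_k$, from which it can subtract its own input. In the MAC-UC, it observes the other input in noise $Z_k$. Scaling the inputs and the observations reduces arbitrary channel gains to this case. In both models, therefore, transmitters $1$ and $2$ observe
\begin{align}
Y_1=X_2+aZ+Z_1,\qquad Y_2=X_1+aZ+Z_2,
\end{align}
respectively, where $a=1$ for the MAC-NF and $a=0$ for the MAC-UC. The noises $Z,Z_1,Z_2$ are independent, memoryless, zero-mean and Gaussian, with positive variances $N,\sigma_1^2,\sigma_2^2$. We put $N_k=aN+\sigma_k^2$ and label the users so that $N_1\le N_2$. We allow $\sigma_2^2=\infty$, meaning that transmitter $2$ observes nothing.

Let $W_k$ consist of the uniform message of user $k$ and any private randomness of that user. The variables $W_1$ and $W_2$ are independent, and we write $W=(W_1,W_2)$. In a code of length $n$, the input $X_{k,t}$ is a function of $(W_k,Y_k^{t-1})$. From now on, a variable without a time index denotes its length-$n$ sequence. For two such sequences we write
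\[
\langle U,V\rangle=\frac1n\sum_{t=1}^nE[U_tV_t],\qquad \|U\|^2=\langle U,U\rangle .
\]
The power constraints are $\|X_k\|^2\le P_k$. Achievability is defined with the average error probability, and $C_{\rm sum}$ denotes the sum capacity. Logarithms are natural, and $C(x)=\frac12\log(1+x)$.

By Fano's inequality, a sequence of reliable codes satisfies
\begin{align}
R_1\le\tfrac1nI(W_1;Y|W_2)+\epsilon_n,\qquad R_1+R_2\le\tfrac1nI(W;Y)+\epsilon_n,\label{fano}
\end{align}
with $\epsilon_n\to0$. A transmitter can add private noise to its observation. Hence, in proving a converse, we are free to decrease $\sigma_2^2$.

\section{The Decode-and-Forward Inner Bound}
For $q=(q_1,q_2)$ with $0\le q_k\le P_k$, define
\begin{align}
S(q)=P_1+P_2+2\sqrt{(P_1-q_1)(P_2-q_2)} .
\end{align}
Suppose that user $k$ spends power $q_k$ on fresh information and the rest on a common codeword. Transmitter $1$ decodes the fresh message of user $2$, and the common codeword carries it in the next block. The region of \cite{WVMS} then contains all rate pairs with
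\begin{align}
R_1\le C(q_1/N),\qquad R_2\le C(q_2/N_1),\qquad R_1+R_2\le C(S(q)/N).\label{DF}
\end{align}
This scheme does not use $Y_2$; see also \cite{WM}. We call $q$ \emph{balanced} if
\begin{align}
(N+q_1)(N_1+q_2)=N_1\big(N+S(q)\big).\label{bal}
\end{align}
In that case the pair $(C(q_1/N),C(q_2/N_1))$ is achievable.

Let $r_1=\sqrt{P_1+N}$, $r_2=\sqrt{P_2+N_1}$ and $z=\sqrt{N_1}\,(r_1+r_2-\sqrt{N_1})$. Define $q^*$ by
\begin{align}
N+q_1^*=z\,r_1/r_2,\qquad N_1+q_2^*=z\,r_2/r_1 .\label{qstar}
\end{align}
For large powers, $0\le q_k^*<P_k$. We have $\sqrt{(P_1-q_1^*)(P_2-q_2^*)}=r_1r_2-z$, and hence $N+S(q^*)=(r_1+r_2-\sqrt{N_1})^2$. Thus $q^*$ is balanced, and it achieves the sum rate
\begin{align}
R_{DF}=\log\frac{\sqrt{P_1+N}+\sqrt{P_2+N_1}-\sqrt{N_1}}{\sqrt N}.\label{RDF}
\end{align}

\section{Capacity Results}
Our exact result holds under the following condition on the two links:
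\begin{align}
\sigma_1\sigma_2\ge2(N+\sigma_1^2)\quad\text{(MAC-NF)},\qquad N_2\ge5N_1+7N\quad\text{(MAC-UC)}.\label{cond}
\end{align}
It places no restriction on $\sigma_1$, and it always holds for one-sided feedback or cooperation.

\begin{Theo}
Assume (\ref{cond}). There are constants $P_0$ and $c_0$, depending only on $a,N,N_1$, such that the following hold for all $P_1,P_2\ge P_0$.
\begin{enumerate}
\item The sum capacity is $C_{\rm sum}=R_{DF}$.
\item Let $R_1=C(q_1/N)$ satisfy $C(q_1^*/N)\le R_1\le C(P_1/N)-c_0$. Then the largest $R_2$ for which $(R_1,R_2)$ is achievable is $C(q_2/N_1)$, where $q_2$ is the unique solution of (\ref{bal}).
\end{enumerate}
\end{Theo}

For comparable powers, the range in part 2 starts at about half the sum capacity. Our second result does not need (\ref{cond}).

\begin{Theo}
Consider the MAC-NF with any $0<\sigma_1\le\sigma_2$, or the MAC-UC with $N<N_1\le N_2$. Let $M=\sqrt{P_1}+\sqrt{P_2}$. As $P_1,P_2\to\infty$ with a fixed ratio,
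\begin{align}
C_{\rm sum}=\log\frac{M}{\sqrt N}-\big(1+o(1)\big)\frac{\sqrt{N_1}}{M}.
\end{align}
\end{Theo}

Theorems 1 and 2 are proved in Sections 7 and 8. We note three consequences for the MAC-NF.
\begin{enumerate}
\item For $N=\sigma_1^2=1$, $\sigma_2^2\ge16$ and large powers, the sum capacity is exactly $\log(\sqrt{P_1+1}+\sqrt{P_2+2}-\sqrt2)$. For equal powers, the gain over no feedback approaches half a bit, and all of it comes from the better link.
\item The sum-rate bound of \cite{TU} is Ozarow's optimization with $N$ replaced by $N+\bar\sigma^2$ in the constraint on the correlation, where $\bar\sigma^{-2}=\sigma_1^{-2}+\sigma_2^{-2}$. Its gap to full cooperation is asymptotically $\sqrt{N+\bar\sigma^2}/(2M)$. By Theorem 2, the true gap is asymptotically at least twice as large.
\item With noiseless feedback the gap is asymptotically $\sqrt N/(2M)$ \cite{OZ}. The leading term in Theorem 2 tends to $\sqrt N/M$ as $\sigma_1,\sigma_2\to0$. Therefore, at this scale, the limits of high power and of vanishing feedback noise do not commute.
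\end{enumerate}

\section{Two New Outer Bounds}
We define the \emph{leakage} of a code as
\begin{align}
\Delta=\tfrac1nI(Z_1,Z_2;Y|W)=\tfrac1n\big[h(Y|W)-h(Z)\big]\ge0 .
\end{align}
It follows from (\ref{fano}) that
\begin{align}
R_1+R_2\le\tfrac1n\big[h(Y)-h(Z)\big]-\Delta+\epsilon_n\le C\big(\|X_1+X_2\|^2/N\big)-\Delta+\epsilon_n .\label{basic}
\end{align}
Leakage concerns only the sum of the inputs, and only the noises $Z_1,Z_2$. The next lemma shows that it controls the dependence of each input on all of the noises. Its constant does not depend on the powers.

\begin{Lem}
Let $\sigma_2<\infty$ and $\tau>0$. Let $\Gamma_k=X_k+G_k$, $k=1,2$, where $G_1,G_2$ are white Gaussian with variance $\tau$ and independent of everything else. Then
\begin{align}
A:=\tfrac1nI(Z,Z_1,Z_2;\Gamma_1,\Gamma_2|W)\le K_0(1+1/\tau)\,\Delta,
\end{align}
where $K_0$ depends only on $a$ and the noise variances.
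\end{Lem}

The first outer bound has the form of (\ref{DF}), with errors that are linear in $\Delta$.

\begin{Theo}
Assume (\ref{cond}). There are constants $K\ge4$ and $p_0>0$, depending only on $a,N,N_1$, with the following property. For every code there exist $\Delta\ge0$ and $p=(p_1,p_2)$, with $0\le p_k\le P_k$, such that
\begin{align}
R_1&\le C(\tilde p/N)+K\Delta+\epsilon_n,\label{B1}\\
R_1+R_2&\le C(\tilde p/N)+C(p_2/N_1)+K\Delta+\epsilon_n,\label{B2}\\
R_1+R_2&\le C(S(p)/N)-\Delta+\epsilon_n,\label{B3}
\end{align}
where $\tilde p=\max(p_1,p_0)$.
\end{Theo}

The second outer bound says that, when the leakage is small, inputs that carry a high rate cannot be well aligned.

\begin{Theo}
Let $N<\nu<N_1=N_2$ and $\epsilon>0$. There is a $\delta>0$, depending only on $a,N,N_1,\nu,\epsilon$, such that every code with $\Delta\le\delta$ satisfies, for all $\beta>0$,
\begin{align}
R_1+R_2\le\log\frac{\|\beta X_1-X_2/\beta\|^2+(\beta^2+\beta^{-2})\nu}{2\sqrt{N\nu}}+\epsilon+\epsilon_n .\label{B4}
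\end{align}
\end{Theo}

The Appendix contains the proofs of Lemma 1 and of Theorems 3 and 4.

\section{Outline for Proving the Outer Bounds}
Theorem 3 is obtained in three stages.
\begin{enumerate}
\item We construct an auxiliary observation $T$ from which both $Y_1$ and $Y_2$ can be recovered. Given $T$, the messages are exactly independent. This yields (\ref{B3}), with $p_k$ the variance of $X_k$ given the past of $T$.
\item We arrange that the part of $T$ which observes $X_1$ is a physically degraded version of $Y-X_2$. A transport estimate for the extra noise then yields (\ref{B1}).
\item Transmitter $1$ need not be able to decode $W_2$. We therefore give the receiver a sample $W_2'$ from the posterior of $W_2$ given $T$. When this sample is wrong, it carries less information than $T$. Under (\ref{cond}), the saving pays for the resulting estimation error, and we obtain (\ref{B2}).
\end{enumerate}
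For Theorem 4, we observe the two inputs in fresh, independent noises. When the leakage is small, these observations predict each input almost as well as the true feedback does. Dependence balance then makes their innovations almost independent, and the sharp Young inequality gives (\ref{B4}).

\section{Evaluation of the First Outer Bound}
Here we prove Theorem 1. Let $q$ be balanced, with $q_k<P_k$, and put
\[
u_1=\frac{N+q_1}{P_1-q_1},\qquad u_2=\frac{N_1+q_2}{P_2-q_2},\qquad m_k=u_k\,\frac{\sqrt{(P_1-q_1)(P_2-q_2)}}{N+S(q)} .
\]
Since $S(q)\ge4\sqrt{(P_1-q_1)(P_2-q_2)}$, we have $m_k\le u_k/4$. Suppose that
\begin{align}
u_2\le u_1\le4/K,\qquad N+q_1\ge e(N+p_0).\label{ucond}
\end{align}
Then $m_2\le m_1\le1/K$. We add (\ref{B1}), (\ref{B2}) and (\ref{B3}) with weights $m_1-m_2$, $m_2$ and $1$. The coefficient of $\Delta$ is $m_1K-1\le0$. Therefore, up to a multiple of $\epsilon_n$,
\begin{align}
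(1+m_1)R_1+(1+m_2)R_2\le m_1C(\tilde p/N)+m_2C(p_2/N_1)+C(S(p)/N).\label{lag}
\end{align}

The last term is concave in $p$, so it lies below its tangent plane at $q$:
\[
C(S(p)/N)\le C(S(q)/N)-m_1\frac{p_1-q_1}{2(N+q_1)}-m_2\frac{p_2-q_2}{2(N_1+q_2)} .
\]
Concavity of $C$ gives
\[
C(p_2/N_1)-\frac{p_2-q_2}{2(N_1+q_2)}\le C(q_2/N_1),\qquad
C(\tilde p/N)-\frac{p_1-q_1}{2(N+q_1)}\le C(q_1/N),
\]
where the second inequality is immediate when $p_1\ge p_0$. When $p_1<p_0$, its left side is at most $C(p_0/N)+\frac12$, and the inequality follows from (\ref{ucond}). Substituting into (\ref{lag}) and using (\ref{bal}), we find that every achievable pair satisfies
\begin{align}
(1+m_1)R_1+(1+m_2)R_2\le(1+m_1)C(q_1/N)+(1+m_2)C(q_2/N_1).\label{support}
\end{align}
The achievable pair $(C(q_1/N),C(q_2/N_1))$ attains equality.

It remains to verify (\ref{ucond}). At $q^*$ we have $u_1=u_2=\alpha/(1-\alpha)$, where
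\[
\alpha=\frac{z}{r_1r_2}\le\sqrt{N_1}\Big(\frac1{r_1}+\frac1{r_2}\Big).
\]
Also, $N+q_1^*\ge\sqrt{N_1}\,r_1$ once $r_1\ge\sqrt{N_1}$. Hence (\ref{ucond}) holds at $q^*$ whenever $P_1,P_2\ge P_0$, for a suitable $P_0$. Since $m_1=m_2$ there, (\ref{support}) proves part 1.

Now let $q_1^*\le q_1<P_1$. The left side of (\ref{bal}) increases with $q_2$ and the right side decreases. The left side is the smaller one at $q_2=0$, and it is at least the right side at $q_2=q_2^*$. Thus there is a unique solution $q_2$, it lies in $[0,q_2^*]$, and so $u_2\le u_1$. Finally, $u_1\le4/K$ is equivalent to $C(q_1/N)\le C(P_1/N)-c_0$ with $c_0=\frac12\log(1+K/4)$. This proves part 2.

\section{Evaluation of the Second Outer Bound}
Here we prove Theorem 2. Expanding (\ref{RDF}) gives
\[
R_{DF}=\log\frac M{\sqrt N}-\frac{\sqrt{N_1}}M+O(M^{-2}),
\]
which is the required lower bound.

For the converse, we decrease $N_2$ to $N_1$ and take reliable codes whose sum rate $R$ tends to $C_{\rm sum}\ge R_{DF}$. Put $\beta=(P_2/P_1)^{1/4}$ and $D=\|\beta X_1-X_2/\beta\|^2$. Then
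\[
\|X_1+X_2\|^2=(1+\beta^2)\|X_1\|^2+(1+\beta^{-2})\|X_2\|^2-D\le M^2-D ,
\]
so that (\ref{basic}) gives
\begin{align}
R\le\log\frac M{\sqrt N}+\frac{N-D}{2M^2}-\Delta+\epsilon_n .\label{RD}
\end{align}
In particular, $\limsup_n\Delta=O(1/M)$.

Fix $\nu\in(N,N_1)$ and $\epsilon>0$. For large $M$ and $n$, Theorem 4 applies. Since $e^{R_{DF}}=(1-o(1))M/\sqrt N$, it gives
\[
\liminf_nD\ge\big(2-o(1)\big)e^{-\epsilon}\sqrt\nu\,M .
\]
Substituting into (\ref{RD}) yields $C_{\rm sum}\le\log(M/\sqrt N)-(1-o(1))e^{-\epsilon}\sqrt\nu/M$. Letting $\epsilon\to0$ and $\nu\to N_1$ completes the proof.

\section{Conclusions}
We found the sum capacity in closed form, together with an arc of the boundary of the capacity region, for the Gaussian MAC with noisy feedback or user cooperation over an open set of parameters. For all positive feedback noise variances, we found the leading term of the gap to full cooperation. In both cases, one decode-and-forward link is all that is needed.

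Our exact result requires (\ref{cond}) and large powers, and we have not optimized $P_0$ or $c_0$. For links of comparable quality our result is asymptotic only. The exact capacity in that case, and at moderate powers, remains open.

\section{Appendix}
\subsection{Tools}
We use two standard facts, and their conditional versions.

\emph{(F1) I-MMSE \cite{GSV}.} The mutual information across a Gaussian channel is concave in the signal-to-noise ratio (SNR), vanishes at zero, and has derivative equal to half the minimum mean-square error. Thus, multiplying the SNR by $c\ge1$ multiplies the mutual information by at most $c$. Moreover, if $G$ is white Gaussian with variance $\tau$, then $E|X-E[X|X+G]|^2\le2\tau I(X;X+G)$.

\emph{(F2) Talagrand's inequality \cite{Tal}.} Let $G\sim\mathcal N(0,vI_n)$, and let $U$ be any random element. From $(G,U)$ and independent randomness, one can generate $G^\circ\sim\mathcal N(0,vI_n)$, independent of $U$, such that $\|G-G^\circ\|^2\le2vI(G;U)/n$. For $n=1$, the monotone coupling given $U$ satisfies this bound.

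We call $\xi\mapsto\xi+g(\xi)$ a \emph{shear} if $g_t(\xi)$ depends only on $\xi^{t-1}$. By Fubini's theorem, a shear is a bijection that preserves Lebesgue measure. Hence it preserves differential entropy.

\begin{Lem}
Let $\Xi$ and $Z^\perp$ be nondegenerate Gaussian sequences. Assume that $Z^\perp$ is independent of $(\Xi,U)$, and that $\mathrm{Cov}(\Xi)=\theta\,\mathrm{Cov}(\Xi+Z^\perp)$. If $\xi\mapsto\xi+g(\xi,u)$ is a shear for each $u$, then
\[
h\big(\Xi+g(\Xi,U)+Z^\perp\,\big|\,U\big)\ge h(\Xi+Z^\perp)-\theta I(\Xi;U).
\]
\end{Lem}
\emph{Proof.} By Lieb's form of the entropy power inequality \cite{Lieb}, the left side is at least
\[
\theta\,h\big((\Xi+g)/\sqrt\theta\,\big|\,U\big)+(1-\theta)\,h\big(Z^\perp/\sqrt{1-\theta}\big).
\]
The shear can be removed from the first term. Both $\Xi/\sqrt\theta$ and $Z^\perp/\sqrt{1-\theta}$ have the covariance of $\Xi+Z^\perp$, and the claim follows. $\Box$

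The next lemma is a form of the continuity of entropy in \cite{PW}.

\begin{Lem}
Let $U,U'$ have finite second moments, and let $G\sim\mathcal N(0,vI_n)$ be independent of them. Then
\[
\tfrac1n\big[h(U+G)-h(U'+G)\big]\le\frac{\|U-U'\|}{\sqrt v}+\frac{\|U-U'\|^2}{2v}.
\]
The same holds with both entropies conditioned on a variable that, jointly with $(U,U')$, is independent of $G$.
\end{Lem}
\emph{Proof.} Let $f$ be minus the logarithm of the density of $U'+G$. Then $\nabla^2f\preceq I_n/v$ and $\nabla f(U'+G)=E[G|U'+G]/v$. We use $h(U+G)\le Ef(U+G)$, expand $f$ about $U'+G$, and apply the Cauchy--Schwarz inequality. Jensen's inequality gives the conditional version. $\Box$

\begin{Lem}
Let $U,V$ be real random variables with finite variances and finite joint entropy. For $0<\theta<\frac12$,
\[
h(U)+h(V)-\frac{I(U;V)}\theta\le2h(U-V)-\log2+c(\theta),
\]
where $c(\theta)$ depends only on $\theta$ and tends to $0$ as $\theta\to0$.
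\end{Lem}
\emph{Proof.} This is the entropic form \cite{CC} of the sharp Young inequality \cite{Beck,BL}. That inequality reads
\[
\iint f(u)g(v)k(u-v)\,du\,dv\le A_p^2A_r\|f\|_{L^p}\|g\|_{L^p}\|k\|_{L^r},\qquad \frac2p+\frac1r=2,
\]
where $A_p^2=p^{1/p}/p'^{\,1/p'}$ and $p'$ is the conjugate exponent. Take $1/p=1-\theta$ and $1/r=2\theta$. Let $f^p$, $g^p$ and $k^r$ be the densities of $U$, $V$ and $U-V$. Jensen's inequality gives
\[
h(U,V)\le(1-\theta)\big(h(U)+h(V)\big)+2\theta h(U-V)+\log(A_p^2A_r).
\]
Rearranging proves the lemma, with
\[
c(\theta)=\frac{\frac12(1-2\theta)\log(1-2\theta)-(1-\theta)\log(1-\theta)}\theta .\qquad\Box
\]

\subsection{Proof of Lemma 1}
Write $\Gamma=(\Gamma_1,\Gamma_2)$ and $G=(G_1,G_2)$, so that $nA=h(\Gamma|W)-h(G)$.

We define a public observation $\Pi$ and private noises $E_1,E_2$. If $a=1$, let $\Pi=Y$ and $E_k=Z_k$. If $a=0$, split $Z_k=Z_k'+E_k$ into independent halves of equal variance, and let $\Pi=(Y,X_2+Z_1',X_1+Z_2')$. In both cases, $\Pi_t$ is a linear function of the current inputs plus a Gaussian noise $L_t$, where $L$ is independent of $(E_1,E_2)$. Moreover, $X_{k,t}$ is a function of $(W_k,\Pi^{t-1},E_k^{t-1})$.

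Let $\mathcal F_t=(W,E_2,\Pi^{t-1},\Gamma^{t-1})$. Given $\mathcal F_t$, the input $X_{2,t}$ is known. Hence $(\Pi_t,\Gamma_t)$ is a Gaussian observation of $X_{1,t}$, whose SNR is at most $K_1(1+1/\tau)$ times that of $Y_t$. Here $K_1$ depends only on the noise variances. By (F1),
\begin{align*}
I(E_1;\Pi,\Gamma|W,E_2)&=\sum_tI(X_{1,t};\Pi_t,\Gamma_t|\mathcal F_t)\\
&\le K_1(1+1/\tau)\sum_t\big[h(Y_t|\mathcal F_t)-h(Z_t)\big]\le K_1(1+1/\tau)\,n\Delta ,
\end{align*}
where the last step uses that $\mathcal F_t$ contains $(W,Y^{t-1})$. The same bound holds with the users exchanged. Since $E_1$ and $E_2$ are independent,
\begin{align}
nA+h(\Pi|\Gamma,W)-h(L)=I(E_1,E_2;\Pi,\Gamma|W)\le2K_1(1+1/\tau)\,n\Delta .\label{L1}
\end{align}
It now suffices to show that $h(\Pi|\Gamma,W)\ge h(L)-\theta nA$ for some constant $\theta<1$.

If $a=1$, let $\Xi=E[Z|Z+Z_1,Z+Z_2]$ and $\Lambda=Z_1-Z_2$. These are independent, and the inputs are strictly causal functions of $(\Xi,\Lambda)$ given $W$. The noise $Z^\perp=Z-\Xi$ is independent of $(\Xi,\Lambda,W,\Gamma)$. We apply Lemma 2 to $Y=\Xi+(X_1+X_2)+Z^\perp$, with $U=(W,\Lambda,\Gamma)$ and $\theta=\mathrm{Var}(\Xi_t)/N<1$. Since $I(\Xi;U)\le nA$, the claim follows.

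If $a=0$, then $Z$ is independent of everything that determines the inputs, so the component $Y$ contributes at least $h(Z)$ given the other two. To those two components we apply Lemma 2, with $\Xi=\frac12(Z_1,Z_2)$, $Z^\perp=\frac12(Z_1'-E_1,Z_2'-E_2)$, $U=(W,\Gamma)$ and $\theta=\frac12$. This completes the proof of Lemma 1.

\subsection{Proof of Theorem 3}
In this proof, $K$ denotes constants that depend only on $a,N,N_1$ and may change from line to line.

\paragraph{Step 1: The auxiliary observation.}
Let $\eta=aN/N_1$, so that $(1-\eta)N_1=\sigma_1^2$. Define $(c,\nu,\nu_c)$ by
\[
\Big(\eta,\ \frac{4N_1-2\eta N}{1-\eta},\ \frac{2\eta N}{1-\eta}\Big)\ \text{ if }a=1,\qquad\big(1,\ 5N_1+2N,\ 5N\big)\ \text{ if }a=0 .
\]
Put $s=\nu-N>0$ and $\omega=\nu(1-\eta-c^2N/\nu_c)-N$. Direct substitution gives $\omega=4\sigma_1^2+(1-\eta)^2N$ if $a=1$, and $\omega=4\sigma_1^2+3N/5$ if $a=0$. In both cases,
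\begin{align}
\omega>4\sigma_1^2 .\label{omega}
\end{align}
By (\ref{cond}), we have $N_2\ge\eta^2N_1+\nu+\nu_c$. We decrease $N_2$ so that equality holds, and let $\Delta$ be the leakage in the resulting channel.

Let $Z_a,Z_b,Z_c,Z_d$ be independent white Gaussian sequences with variances $N_1$, $\nu$, $\nu_c$ and $N\omega/\nu$. We realize the channel noises as
\begin{align}
aZ+Z_1=Z_a,\qquad aZ+Z_2=\eta Z_a+Z_b+Z_c,\qquad Z=\eta Z_a+\frac N\nu Z_b-\frac{cN}{\nu_c}Z_c+Z_d .\label{noises}
\end{align}
The three variances are $N_1$, $N_2$ and $N$, and all three covariances equal $aN$, as required. Define
\[
V_1=X_1+Z_b,\qquad V_2=X_2+Z_a,\qquad T=(V_1,V_2,Z_c).
\]
Then $Y_1=V_2$ and $Y_2=V_1+\eta(V_2-X_2)+Z_c$. Hence $X_{k,t}$ is a function of $(W_k,T^{t-1})$. The density of $T^t$ given $W$ is therefore a product of a factor involving only $W_1$ and a factor involving only $W_2$. It follows that $W_1$ and $W_2$ are independent given $T^t$, for every $t$.

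Let $p_{k,t}=E\,\mathrm{Var}(X_{k,t}|T^{t-1})$ and $p_k=\frac1n\sum_tp_{k,t}$. Conditional independence and the Cauchy--Schwarz inequality give $\|X_1+X_2\|^2\le S(p)$. Together with (\ref{basic}), this proves (\ref{B3}). The chain rule and the maximum entropy theorem also give
\begin{align}
I(W_1;T|W_2)\le nC(p_1/\nu),\qquad I(W;T)\le nC(p_1/\nu)+nC(p_2/N_1).\label{IT}
\end{align}

\paragraph{Step 2: Dependence on the remaining noise.}
Let $H=(Z_a,Z_c)$. Take $\Gamma_1,\Gamma_2$ as in Lemma 1 with $\tau=N_1$, and write $\Gamma$ for $\Gamma_2$. Note that $X_{2,t}$ is a function of $(W_2,V_1^{t-1},H^{t-1})$. Thus, given $W_2$ and $V_1$, each of $H$ and $T$ determines the other. Define
\[
\Delta_1=\tfrac1nI(H;V_1,\Gamma|W)=\tfrac1n\big[h(V_1,\Gamma|W)-h(Z_b)-h(G_2)\big].
\]
By (F1), $\frac1n\sum_tE\,\mathrm{Var}(X_{1,t}|W,\Gamma_1^t,\Gamma_2^t)\le2N_1A$. Since $Z_{b,t}$ is independent of $(X_{1,t},W,\Gamma_1^t,\Gamma_2^t)$, we get
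\[
h(V_1|W,\Gamma_1,\Gamma_2)\le h(Z_b)+nN_1A/\nu .
\]
Also, $h(V_1,\Gamma|W)\le h(V_1,\Gamma_1,\Gamma_2|W)-h(G_1)$. By Lemma 1, therefore,
\begin{align}
\Delta_1\le(1+N_1/\nu)A\le K\Delta .\label{D1}
\end{align}

Next, let $\Xi=\eta Z_a-(cN/\nu_c)Z_c$, and let $\Lambda$ be a nonzero combination of $Z_a$ and $Z_c$ that is independent of $\Xi$. We have
\[
Y=\Xi+\Big[\frac N\nu V_1+\Big(1-\frac N\nu\Big)X_1+X_2\Big]+Z_d .
\]
Given $(W,V_1,\Lambda)$, the bracket is a strictly causal function of $\Xi$. The variance of $\Xi+Z_d$ is $N_0=Ns/\nu$, of which $\Xi$ accounts for the fraction $\theta=1-\omega/s$. Let $U$ be any variable such that $Z_d$ is independent of $(U,W,T)$. Conditioning further on $\Lambda$ and applying Lemma 2 gives
\begin{align}
h(Y|U,W,V_1)\ge\frac n2\log(2\pi eN_0)-\theta I(H;U,V_1|W).\label{low}
\end{align}

\paragraph{Step 3: An estimator of $Y-V_1$.}
Put $Z^x=Z_b-Z$. By (\ref{noises}), $Z^x$ is independent of $Z$ and has variance $s$. We have
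\[
V_1=(X_1+Z)+Z^x,\qquad Y-V_1=X_2-Z^x .
\]
Let $\mathcal G_t=(W_2,V_1^{t-1},\Gamma^t)$, and define
\[
i_t=I(H^{t-1};V_{1,t}|\mathcal G_t),\qquad j_t=I(H^{t-1};\Gamma_t|W_2,V_1^{t-1},\Gamma^{t-1}).
\]
By the chain rule, and since $W_1$ is independent of $(W_2,H)$,
\begin{align}
\sum_t(i_t+j_t)\le I(H;V_1,\Gamma|W_2)\le n\Delta_1 .\label{ij}
\end{align}
Let $\hat x_t=E[X_{2,t}|\mathcal G_t]$ and $r=X_2-\hat x$. By (F1), $Er_t^2\le2N_1j_t$, so that $\|r\|^2\le2N_1\Delta_1$.

Let $\Phi$ be the standard normal distribution function, and let $F(\cdot|\cdot)$ denote conditional distribution functions of $V_{1,t}$. Define
\[
\psi_t=\Phi^{-1}\big(F(V_{1,t}|\mathcal G_t)\big),\qquad\varphi_t=\Phi^{-1}\big(F(V_{1,t}|T^{t-1})\big).
\]
By conditional independence, the law of $V_{1,t}$ given $(\mathcal G_t,H^{t-1})$ equals its law given $T^{t-1}$. Thus $\varphi_t$ is standard normal given $(\mathcal G_t,H^{t-1})$, and it is monotonically coupled to $\psi_t$. By (F2), applied conditionally on $\mathcal G_t$, we have $E(\psi_t-\varphi_t)^2\le2i_t$. Hence $\|\psi-\varphi\|^2\le2\Delta_1$.

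Let $\dot\psi_t>0$ be the derivative of $\psi_t$ with respect to $V_{1,t}$. The change of variables formula gives
\[
E\log\dot\psi_t=\tfrac12\log(2\pi e)-h(V_{1,t}|\mathcal G_t)\ge-\tfrac12\log(\nu+p_{1,t})-i_t .
\]
The noise $Z^x_t$ is independent of $(\mathcal G_t,X_{1,t}+Z_t)$. By Gaussian integration by parts and Jensen's inequality,
\begin{align}
\langle Z^x,\psi\rangle=\frac sn\sum_tE\dot\psi_t\ge\frac{s\,(1-\Delta_1)}{\sqrt{\nu+\tilde p}} ,\label{stein}
\end{align}
where $\tilde p=\max(p_1,p_0)$ and $p_0$ is chosen in Step 5.

Now put
\[
\gamma=\frac s{\sqrt{\nu+\tilde p}},\qquad s_1=s-\gamma^2=s\,\frac{N+\tilde p}{\nu+\tilde p},\qquad\xi=\hat x-\gamma\psi .
\]
The estimator $\xi$ is a function of $(V_1,W_2,\Gamma)$. Its error is
\[
\zeta=Y-V_1-\xi=r-Z^x+\gamma\psi .
\]
Since $r_t$ is a function of $(\mathcal G_t,H^{t-1})$, we have $\langle r,Z^x\rangle=\langle r,\varphi\rangle=0$. Using (\ref{stein}) and $\gamma^2\le s$, we obtain
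\begin{align}
\|\zeta\|^2\le s_1+2\gamma^2\Delta_1+\|r\|^2+2\gamma\|r\|\,\|\psi-\varphi\|\le s_1+K\Delta .\label{err}
\end{align}
For later use, we also write
\begin{align}
\xi=X_2-\gamma\varphi-d,\qquad d=r+\gamma(\psi-\varphi),\qquad\|d\|^2\le K\Delta ,\label{dd}
\end{align}
and record the identity
\begin{align}
C(\tilde p/\nu)+\tfrac12\log(s_1/N_0)=C(\tilde p/N).\label{id}
\end{align}
Note that $s_1\ge N_0$.

\paragraph{Step 4: Proof of (\ref{B1}).}
Given $(W_2,T)$, the sequence $\Gamma$ carries no information about $W_1$. Hence
\[
I(W_1;Y|W_2)\le I(W_1;T|W_2)+h(Y|V_1,W_2,\Gamma)-h(Y|V_1,W,\Gamma).
\]
We bound the first term by (\ref{IT}), the second by $\frac n2\log(2\pi e\|\zeta\|^2)$ and (\ref{err}), and the third by (\ref{low}) with $U=\Gamma$. Then (\ref{D1}) and (\ref{id}) give $I(W_1;Y|W_2)\le nC(\tilde p/N)+nK\Delta$. By (\ref{fano}), this proves (\ref{B1}).

\paragraph{Step 5: Proof of (\ref{B2}).}
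Draw $U=(W_2',\Gamma')$ from the conditional law of $(W_2,\Gamma)$ given $T$, conditionally independently of everything else. The variables $W_1$, $(W_2,\Gamma)$ and $U$ are independent given $T$. Therefore the joint law is invariant under the \emph{swap} of $(W_2,\Gamma)$ and $U$, with $(W_1,T,Z_d)$ held fixed.

Every quantity in Step 3 is a function of $(W_1,W_2,\Gamma,T,Z_d)$, and a prime will denote its image under the swap. In particular, $V_1'=V_1$ and $\varphi'=\varphi$, and $\xi'$ is a function of $(V_1,U)$. Define
\[
B=X_2-X_2',\qquad\kappa=\tfrac1nI(T;U|W,V_1)=\tfrac1nI(H;U|W,V_1).
\]
We establish three estimates.

First, the sample $U$ carries less information than $T$. By the swap and (\ref{ij}),
\begin{align*}
I(W;U|V_1)+n\kappa&=I(T;U|V_1)=I(T;W_2,\Gamma|V_1)\\
&=I(T;W_2|V_1)+I(H;\Gamma|W_2,V_1)\le I(W;T|V_1)+n\Delta_1 .
\end{align*}
In particular $\kappa$ is finite, and
\begin{align}
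I(W;V_1,U)\le I(W;T)+n\Delta_1-n\kappa .\label{E1}
\end{align}

Secondly, $\kappa$ controls $B$. Let $\hat B=\hat x-\hat x'$. The swap maps $Z_a=V_2-X_2$ to $Z_a+B$, and $\hat B$ to $-\hat B$. Therefore $\langle Z_a,\hat B\rangle=-\frac12\langle B,\hat B\rangle$. The sequence $\hat B$ is a function of $(W,V_1,\Gamma,U)$, and
\[
I(Z_a;W,V_1,\Gamma,U)\le I(H;V_1,\Gamma|W)+I(H,\Gamma;U|W,V_1)=n(\Delta_1+\kappa).
\]
By (F2) and the Cauchy--Schwarz inequality,
\[
\tfrac12\langle B,\hat B\rangle\le\|\hat B\|\sqrt{2N_1(\Delta_1+\kappa)}\le\tfrac14\|\hat B\|^2+2N_1(\Delta_1+\kappa).
\]
Equivalently, $\|B\|^2-\|B-\hat B\|^2\le8N_1(\Delta_1+\kappa)$. Since $B-\hat B=r-r'$, we conclude that
\begin{align}
\|B\|^2\le8N_1\kappa+K\Delta .\label{E2}
\end{align}

Thirdly, $B$ controls the error of the estimator $\xi'$. By (\ref{noises}), $Y$ equals $(1-\eta)X_2$ plus a function of $(W_1,T,Z_d)$. Hence
\[
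Y-V_1-\xi'=\zeta'+(1-\eta)B,\qquad\zeta'-\zeta=\xi-\xi'-(1-\eta)B .
\]
The swap gives $\|\zeta'\|=\|\zeta\|$ and $2\langle\zeta',B\rangle=\langle\zeta'-\zeta,B\rangle$. Therefore
\[
\|Y-V_1-\xi'\|^2=\|\zeta\|^2+(1-\eta)\langle\xi-\xi',B\rangle .
\]
By (\ref{dd}), $\xi-\xi'=B-(d-d')$. Thus, for any $\lambda>0$,
\[
\langle\xi-\xi',B\rangle\le(1+\lambda)\|B\|^2+\|d\|^2/\lambda .
\]
By (\ref{omega}), we can fix $\lambda>0$ and $p_0>0$, depending only on $a,N,N_1$, such that
\begin{align}
4(1+\lambda)\sigma_1^2\le\omega\,\frac{N+p_0}{\nu+p_0}\le(1-\theta)s_1 .\label{choice}
\end{align}
Combining the last three displays with (\ref{err}) and (\ref{E2}), and recalling that $(1-\eta)N_1=\sigma_1^2$, we obtain
\begin{align}
\|Y-V_1-\xi'\|^2\le s_1\big(1+2(1-\theta)\kappa\big)+K\Delta .\label{E3}
\end{align}

We now put the three estimates together. The maximum entropy theorem and (\ref{E3}) give
\[
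\tfrac1nh(Y|V_1,U)\le\tfrac12\log(2\pi es_1)+(1-\theta)\kappa+K\Delta .
\]
Since $I(H;U,V_1|W)\le n(\Delta_1+\kappa)$, inequality (\ref{low}) gives
\[
\tfrac1nh(Y|V_1,U,W)\ge\tfrac12\log(2\pi eN_0)-\theta(\Delta_1+\kappa).
\]
Finally, $I(W;Y)\le I(W;V_1,U)+I(W;Y|V_1,U)$. When we insert (\ref{E1}) and the last two bounds, the terms in $\kappa$ cancel. By (\ref{IT}) and (\ref{id}),
\[
\tfrac1nI(W;Y)\le C(\tilde p/\nu)+C(p_2/N_1)+\tfrac12\log\frac{s_1}{N_0}+K\Delta=C(\tilde p/N)+C(p_2/N_1)+K\Delta .
\]
By (\ref{fano}), this proves (\ref{B2}). Enlarging $K$ so that $K\ge4$ completes the proof of Theorem 3.

\subsection{Proof of Theorem 4}
In this proof, $o(1)$ denotes a quantity that tends to zero as $\delta\to0$, uniformly over all codes with $\Delta\le\delta$, while $a,N,N_1,\nu$ and $\tau$ are held fixed.

Fix $\tau\in(0,\nu]$. Let $O_k=X_k+G_k$ and $\Gamma_k=X_k+G_k'$, where $G_k$ and $G_k'$ are white Gaussian with variances $\nu$ and $\tau$. These noises are independent of the system and independent across $k$. We couple them so that $O_k$ is $\Gamma_k$ plus independent noise. Put $O=(O_1,O_2)$ and $h_v=\frac12\log(2\pi ev)$.

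Let $\Gamma^\circ$ be a further, independent observation of both inputs as in Lemma 1, with noise variance $\sqrt\delta$. By that lemma, its information rate $A$ is $o(1)$. A \emph{copy} of the system is obtained by redrawing all channel noises from their conditional law given $(W,\Gamma^\circ)$, conditionally independently of the true noises. We mark the copy with tildes. Its inputs satisfy
\begin{align}
\|\tilde X_k-X_k\|^2=2\big\|X_k-E[X_k|W,\Gamma^\circ]\big\|^2\le2\sqrt\delta .\label{copy}
\end{align}

\paragraph{Step 1: Each input is predictable.}
We claim that
\begin{align}
\frac1n\sum_th(\Gamma_{2,t}|W_2,O_1^{t-1},\Gamma_2^{t-1})\le h_\tau+o(1),\label{pred}
\end{align}
and that the same holds with the users exchanged.

Let $s=N_1-\nu$, let $\phi_v$ be the density of $\mathcal N(0,vI_n)$, and let $x_2(w_2,y_2)$ be the encoder of user $2$. Consider the kernel
\[
Q(\gamma|o,w_2)=\int\phi_s(y-o)\,\phi_\tau\big(\gamma-x_2(w_2,y)\big)\,dy .
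\]
Under $Q$, the law of $\gamma^t$ depends on $o$ only through $o^{t-1}$. Hence the sum in (\ref{pred}) is at most $-E\log Q(\Gamma_2|O_1,W_2)$. By Jensen's inequality, for any $\tilde Y_2$ jointly distributed with these variables, the left side of (\ref{pred}) is at most
\begin{align}
&-\tfrac1nh(\tilde Y_2|\Gamma_2,O_1,W_2)+\tfrac12\log(2\pi s)+\frac{\|\tilde Y_2-O_1\|^2}{2s}\nonumber\\
&\qquad+\tfrac12\log(2\pi\tau)+\frac{\|\Gamma_2-x_2(W_2,\tilde Y_2)\|^2}{2\tau}.\label{var}
\end{align}

Split $aZ+Z_2=Z_b+Z_c$ into independent parts with variances $\nu$ and $s$. Let $\Lambda$ be the component of the channel noises that is independent of $aZ+Z_2$. We take $\tilde Y_2=\tilde X_1+\tilde Z_b+\tilde Z_c$, the observation of user $2$ in the copy. Then $x_2(W_2,\tilde Y_2)=\tilde X_2$.

We are free to choose how $G_1$ is coupled to the copy. By (F2), we generate it from $(\tilde Z_b,W,\Gamma^\circ)$ so that it is independent of $(W,\Gamma^\circ)$ and $\|G_1-\tilde Z_b\|^2\le2\nu A$. It is then independent of the true system, as required. By (\ref{copy}),
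\[
\|\tilde Y_2-O_1\|^2\le s+o(1),\qquad\|\Gamma_2-\tilde X_2\|^2\le\tau+o(1).
\]
Given $(W,\Gamma^\circ,\tilde Z_b,\tilde\Lambda)$, the sequence $\tilde Z_c$ is independent of $(\Gamma_2,O_1)$, and $\tilde Y_2$ is a shear of $\tilde Z_c$. Therefore
\[
h(\tilde Y_2|\Gamma_2,O_1,W_2)\ge h(Z_c|W,\Gamma^\circ,Z_b,\Lambda)\ge n(h_s-A).
\]
Substituting these three bounds into (\ref{var}) proves (\ref{pred}).

\paragraph{Step 2: Dependence balance.}
For any observation $V$, the independence of $W_1$ and $W_2$ gives
\begin{align}
h(V)\le h(V|W_1)+h(V|W_2)-h(V|W).\label{DB}
\end{align}
By (\ref{pred}) with $\tau=\nu$,
\[
h(O|W_2)\le nh_\nu+\sum_th(O_{1,t}|O_{2,t},O^{t-1})+n\,o(1),
\]
and symmetrically for $h(O|W_1)$. Moreover, $h(O|W)\ge2nh_\nu$. Applying (\ref{DB}) with $V=O$ therefore yields
\begin{align}
\frac1n\sum_tI(O_{1,t};O_{2,t}|O^{t-1})=o(1).\label{indep}
\end{align}

\paragraph{Step 3: The sum rate.}
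By (F2), we couple $Z$ to a Gaussian $Z^\circ$ of variance $N$ that is independent of $(W,\Gamma^\circ)$ and of the copy, with $\|Z-Z^\circ\|^2\le2NA$. By (\ref{copy}), the sequence $Y$ is within distance $o(1)$ of $\tilde X_1+\tilde X_2+Z^\circ$. Add independent Gaussian noise of variance $\nu-N$ to both. This can only increase the entropy of $Y$, and it gives the second sequence the law of $V:=O_1+X_2$. By Lemma 3,
\begin{align}
h(Y)\le h(V)+n\,o(1).\label{YV}
\end{align}

Next, let $\rho=\sqrt{\tau/\nu}+\tau/(2\nu)$. Since $V-\Gamma_2=X_1-G_2'+G_1$, we have
\begin{align*}
h(V|W_2)&\le h(V-\Gamma_2|\Gamma_2,W_2)+h(\Gamma_2|W_2)-nh_\tau\\
&\le h(O_1,\Gamma_2|W_2)-nh_\tau+n\rho\\
&\le\sum_th(O_{1,t}|O^{t-1})+n\rho+n\,o(1).
\end{align*}
The first line uses $h(\Gamma_2|V,W_2)\ge nh_\tau$. The second follows from Lemma 3. The third follows from the chain rule and (\ref{pred}), because $O_2$ is a degraded version of $\Gamma_2$.

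The sequence $V$ has the same joint law with $(W,X_1,X_2)$ as $O_2+X_1$. Hence the symmetric bound holds for $h(V|W_1)$. Combining these two bounds with (\ref{basic}), (\ref{DB}), (\ref{YV}) and $h(V|W)\ge nh_\nu$, we get
\begin{align}
R_1+R_2\le\frac1n\sum_t\big[h(O_{1,t}|O^{t-1})+h(O_{2,t}|O^{t-1})\big]-h_\nu-h_N+2\rho+o(1)+\epsilon_n .\label{sumrate}
\end{align}

\paragraph{Step 4: Conclusion.}
We apply Lemma 4, conditionally on $O^{t-1}$, to the pair $(\beta O_{1,t},O_{2,t}/\beta)$. The scaling changes neither the sum of the two entropies nor the mutual information. By (\ref{indep}) and the maximum entropy theorem, the average in (\ref{sumrate}) is at most
\[
\log\big(\pi e\,\|\beta O_1-O_2/\beta\|^2\big)+c(\theta)+o(1)/\theta .
\]
Here $\|\beta O_1-O_2/\beta\|^2=\|\beta X_1-X_2/\beta\|^2+(\beta^2+\beta^{-2})\nu$, and $h_\nu+h_N=\log(2\pi e\sqrt{N\nu})$. We choose $\theta$ and $\tau$ so that $c(\theta)+2\rho\le\epsilon/2$, and then choose $\delta$ small enough. This gives (\ref{B4}) and completes the proof of Theorem 4.

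\end{document}
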